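\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\TSP}{\mathrm{TSP}}
\newcommand{\CUT}{\mathrm{CUT}}
\newcommand{\BQP}{\mathrm{BQP}}
\newcommand{\LOP}{\mathrm{LOP}}
\newcommand{\AND}{\mathsf{and}}
\newcommand{\ODD}{\mathsf{odd}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\uout}{u_{\mathrm{out}}}

\title{Optimal Bounds on the Facet Coefficients of the\\ Traveling Salesman and Cut Polytopes}
\author{Claude}
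\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic question in polyhedral combinatorics is how large the integer coefficients of facet-defining inequalities have to be. By Cramer's rule, $(1/4+o(1))n^2\log n$ bits per coefficient suffice for the traveling salesman polytope on $n$ cities, and $(1/2+o(1))n^2\log n$ bits suffice for the cut polytope on $n$ nodes. The determinant bound is attained by specially designed 0/1 polytopes (Alon and V\~u, JCTA, 1997), but it was not known whether the classical polytopes of combinatorial optimization come anywhere near it. We prove that both bounds are tight, including their leading constants. We also determine the order of growth for the linear ordering polytope. The proofs are explicit. They construct faces whose affine hulls contain a long, badly conditioned chain of linear equations, while spending only $o(n)$ cities or nodes on selecting the $\Theta(n^2)$ equations of the chain.
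\end{abstract}

\section{Introduction}

We determine the asymptotic bit length of the facet coefficients of the traveling salesman polytope and of the cut polytope. For a rational polytope $P$, let $\coeff(P)$ be the least $B$ such that $P=\{x: Mx\le b\}$ for an integer matrix $M$ with entries in $[-B,B]$. This quantity governs the precision needed to work with $P$ exactly \cite{KP82,GLS88}. Ziegler \cite{Zie00} treats it, together with the number of facets, as a basic measure of the complexity of a 0/1 polytope. Its maximum over \emph{all} 0/1 polytopes in $\R^d$ is $d^{(1/2+o(1))d}$ \cite{AV97,Zie00}. For the particular polytopes that motivate the question, to our knowledge even the order of $\log\coeff(P)$ has remained open.

The obstacle is that these polytopes have dimension $\Theta(n^2)$ but are built on only $n$ objects. A reduction that embeds a bad polytope and spends a city on each of its coordinates cannot certify more than $O(n\log n)$ bits. We instead use almost every \emph{edge} as a variable of a badly conditioned linear system. The system is regular enough that its equations can be selected by $o(n)$ cities, and the coordinates that do the selecting cancel from the equations. Our main result is the following.

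\begin{theorem}[Traveling Salesman Polytope, informal Theorem~\ref{thm:tsp}]
The symmetric traveling salesman polytope on $n$ cities has a facet such that every integer inequality defining it has a coefficient of absolute value at least
\[
n^{(1/4-o(1))n^2}.
\]
The constant $1/4$ is best possible.
\end{theorem}

The bound holds no matter which combination of degree equations is added to the inequality. In other words, there is a traveling salesman instance such that every integer instance with the same set of optimal tours has an edge weight with $(1/4-o(1))n^2\log n$ bits.

Next, we show that the cut polytope is, to first order in the exponent, as bad as any 0/1 polytope of its dimension.

\begin{theorem}[Cut Polytope, informal Theorem~\ref{thm:cut}]
Let $d=\binom n2$. The largest entry of a primitive integer facet normal of the cut polytope on $n$ nodes has absolute value
\[
d^{(1/2+o(1))d}=n^{(1/2+o(1))n^2}.
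\]
The same holds for the Boolean quadric polytope, also called the correlation polytope.
\end{theorem}

Finally, a known embedding carries the lower bound over to linear orderings.

\begin{theorem}[Linear Ordering Polytope, informal Theorem~\ref{thm:lop}]
The linear ordering polytope on $n$ elements requires facet coefficients with $\Theta(n^2\log n)$ bits.
\end{theorem}

The table collects our bounds on $\log\coeff(P)$, up to factors $1+o(1)$. The upper bounds are the classical ones.
\begin{center}
\begin{tabular}{l l l}\hline
Polytope & Lower bound & Upper bound\\ \hline
Traveling salesman & $\frac14 n^2\log n$ & $\frac14 n^2\log n$\\[2pt]
Cut, Boolean quadric & $\frac12 n^2\log n$ & $\frac12 n^2\log n$\\[2pt]
Linear ordering & $\frac18 n^2\log n$ & $\frac12 n^2\log n$\\[2pt] \hline
\end{tabular}
\end{center}

\section{Related Work}

\paragraph{Large Coefficients.}
Determinant upper bounds on facet coefficients are standard \cite{KP82,GLS88,Zie00}, and Avis and Grishukhin \cite{AG93} gave upper bounds for the hypermetric cone. H{\aa}stad \cite{Has94} constructed threshold gates that need weights $d^{(1/2-o(1))d}$. Alon and V\~u \cite{AV97} developed his construction into nearly worst-conditioned 0/1 matrices. The source of growth in Section~\ref{sec:amp} is theirs: a conjunction has very small Fourier coefficients. We need a different arrangement of the equations, including a version in which they are built from rank-one matrices. Recently, N\"agele, N\"obel and Zenklusen \cite{NNZ26} bounded coefficients of the odd-red bipartite perfect matching polytope from below, using alternating sums that do not depend on the chosen representation of a facet. Our Lemma~\ref{lem:cert} is in the same spirit. For recent progress on the number of facets of general 0/1 polytopes, see \cite{CF26}.

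\paragraph{Universality of Faces.}
Billera and Sarangarajan \cite{BS96} showed that every 0/1 polytope is a face of an asymmetric traveling salesman polytope, in general on exponentially many cities. Polynomial-size embeddings of the Boolean quadric polytope into other families, as faces or projections of faces, appear in \cite{FMPTW15,Mak14,Mak17}. The generic embeddings into traveling salesman polytopes use a gadget per coordinate, and so they meet the obstacle described above.

\section{Preliminaries}

\paragraph{Notation.}
Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. We identify sets with their indicator vectors. For a nonempty polytope $P$, let $\lin(P)$ be the linear span of the differences of its points. A \emph{circuit} is a Boolean circuit of input gates, NOT gates and two-input AND gates, with one gate designated to signal acceptance.

The polytopes $\TSP_n$ and $\CUT_n$ in $\R^{\binom n2}$ are the convex hulls of the Hamiltonian cycles (\emph{tours}) and of the cuts of $K_n$. The polytope $\BQP_n$ is the convex hull of the points $(z_iz_j)_{i\le j}$ with $z\in\{0,1\}^n$. The polytope $\LOP_n$ is the convex hull of the points $(1[i\prec j])_{i<j}$ over all linear orders $\prec$ on $[n]$. The last three are full-dimensional, so for them $\coeff$ is the largest absolute value of an entry of a primitive facet normal. The affine hull of $\TSP_n$ is given by the degree equations \cite{GP85}, which have 0/1 coefficients. Hence, when $\coeff(\TSP_n)>1$, some facet has no integer representation with all coefficients smaller than $\coeff(\TSP_n)$ in absolute value.

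\begin{lemma}[Standard facts]\label{lem:facts}
Let $P\subseteq\R^d$ be a rational polytope.
\begin{enumerate}
\item If $P$ is a 0/1 polytope and any two vertices differ in at most $s$ coordinates, $s\ge1$, then $\coeff(P)\le s^{d/2}$.
\item If $F$ is a nonempty face of $P$, then $\coeff(F)\le\coeff(P)$.
\item Let $\Phi$ be an injective affine map whose linear part is an integer matrix with columns of $\ell_1$ norm at most $\lambda$. If $\Phi(Q)$ is a nonempty face of $P$, then $\coeff(Q)\le\lambda\coeff(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a face $F$, Cramer's rule shows that $\lin(F)^\perp$ is spanned by integer vectors whose nonzero entries are, up to sign, minors of a matrix of vertex differences. By Hadamard's inequality these are at most $s^{d/2}$. Taking $F=P$ gives equations for the affine hull. If $F$ is a facet, any of the spanning vectors that is not orthogonal to $\lin(P)$ defines $F$, up to sign. This proves the first item.

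A face is obtained from any description by turning some inequalities into equations, which proves the second item. Substituting $\Phi$ into a description of the face proves the third.
\end{proof}

All our lower bounds are certified in the following way.

\begin{lemma}[Certificate]\label{lem:cert}
Let $F\subseteq\R^d$ be a nonempty rational polytope, let $g,g'\in\Z^d$, and let $R\neq0$. If $g\notin\lin(F)$ and $g'-Rg\in\lin(F)$, then $\coeff(F)\ge |R|/\|g'\|_1$.
\end{lemma}
\begin{proof}
In any description $Mx\le b$ of $F$, the inequalities that are tight on all of $F$ define its affine hull. So some row $a$ of $M$ is orthogonal to $\lin(F)$ but not to $g$. As $\langle a,g\rangle$ is a nonzero integer,
\[
\|a\|_\infty\|g'\|_1\ge|\langle a,g'\rangle|=|R|\,|\langle a,g\rangle|\ge|R|. \qedhere
\]
\end{proof}

\section{Technical Overview}

We never write down the bad facet. By Lemmas~\ref{lem:facts} and~\ref{lem:cert}, it is enough to find a face $F$ such that, modulo $\lin(F)$, one short integer vector is a huge multiple of another, nonzero one. We arrange that $\lin(F)$ contains a chain of equations, each of which makes one quantity much larger than the previous one. By Hadamard's inequality, equations with $s$ unit coefficients can gain a factor of at most about $\sqrt s$ each. To match the upper bounds we therefore need $(1-o(1))\binom n2$ equations. They must have $n^{1-o(1)}$ terms each for tours and $n^{2-o(1)}$ terms each for cuts, and nearly all must achieve the full gain.

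We first build a \emph{unit}, a chain on two equal blocks of variables that achieves this gain. Nearly all edges are then divided into units, and the output of each unit is tied to the input of the next. The main difficulty is that the gadgets selecting an equation have coordinates of their own. If these coordinates remained in the equations, they would act as free variables and cut the chain into short pieces. In both constructions we remove them by an alternating sum of a constant number of vertices.

\paragraph{Cut Polytope.}
We work with $\BQP_n$, where the natural equations are rectangles, that is, sums of $z_iz_j$ over $i\in X$ and $j\in Y$. Each side of a rectangle is the intersection of a \emph{pattern}, which is shared by all units, and a \emph{location}, which names the unit. Four control variables thus select a rectangle, and $o(n)$ control variables suffice for all of them. Inclusion--exclusion over the four variables leaves exactly the rectangle.

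\paragraph{Traveling Salesman Polytope.}
Here an equation is a matching. A circuit can be attached to a tour at a cost of $O(1)$ cities per gate and per edge that it reads, so it can afford to read only $o(n)$ edges. We group the cities into $r\times r$ arrays, with $r$ polylogarithmic, and let the circuit choose a row and a column in some of the arrays. The chosen row would close into a subtour, so it has to break, and we force the break to occur in the chosen column. This exposes one city per chosen array. A concave objective then determines how the exposed cities are matched, although the circuit reads none of the matching edges.

\section{Amplifying the Coefficients}\label{sec:amp}

Fix $m\ge4$. Let $\Omega$ be the family of nonempty subsets of $[m]$, and let $K=|\Omega|=2^m-1$. For $\gamma\in\Omega$ define vectors in $\{0,1\}^\Omega$ by
\[
\AND_\gamma(p)=1[\gamma\subseteq p],\qquad \ODD_\gamma(p)=1[\,|\gamma\cap p|\text{ is odd}\,].
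\]

\begin{lemma}\label{lem:fourier}
The vectors $\ODD_\gamma$ form a basis of $\R^\Omega$, and
\[
2^{|\gamma|-1}\AND_\gamma=\sum_{\emptyset\ne\delta\subseteq\gamma}(-1)^{|\delta|-1}\ODD_\delta .
\]
\end{lemma}
\begin{proof}
Let $\chi_i(p)=-1$ if $i\in p$ and $\chi_i(p)=1$ otherwise. Then $\ODD_\delta=(1-\prod_{i\in\delta}\chi_i)/2$, and this expression vanishes for $\delta=\emptyset$. Since $\sum_{\delta\subseteq\gamma}(-1)^{|\delta|}=0$, the right side equals $\frac12\prod_{i\in\gamma}(1-\chi_i)$, which is the left side. The vectors $\AND_\gamma$ form a unitriangular matrix, so they span $\R^\Omega$. Hence so do the $K$ vectors $\ODD_\gamma$.
\end{proof}

Let $k\in\{1,2\}$. We use $k=1$ for tours and $k=2$ for cuts. For $\bg=(\gamma_1,\dots,\gamma_k)\in\Omega^k$, let $\AND_{\bg}=\bigotimes_l\AND_{\gamma_l}$ and $\ODD_{\bg}=\bigotimes_l\ODD_{\gamma_l}$. Call $\bg$ \emph{large} if $|\gamma_l|\ge3$ for every $l$, and \emph{small} otherwise. Order $\Omega$ by reading sets as binary numbers, and list the large tuples lexicographically as $\bg^1,\dots,\bg^T$. This order extends componentwise inclusion.

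\begin{definition}[Unit]\label{def:unit}
The family $\calE_k$ consists of the following 0/1 vectors in $\R^{\Omega^k}\oplus\R^{\Omega^k}$:
\begin{enumerate}
\item $(\ODD_{\bg},0)$ and $(0,\ODD_{\bg})$ for every small $\bg$;
\item $(\ODD_{\bg^i},\AND_{\bg^i})$ for $1\le i\le T$;
\item $(\AND_{\bg^i},\ODD_{\bg^{i-1}})$ for $2\le i\le T$.
\end{enumerate}
Its input and output vectors are $\uin=(\ODD_{\bg^1},0)$ and $\uout=(0,\ODD_{\bg^T})$.
\end{definition}

\begin{theorem}\label{thm:unit}
There are an integer $R$ and a linear functional $w_0$ such that $w_0$ vanishes on $\calE_k$,
\[
w_0(\uin)=1,\qquad \uout-R\,\uin\in\spn\calE_k,\qquad\text{and}\qquad \log|R|\ge(1-o(1))\,k\,m\,K^k
\]
as $m\to\infty$. In particular $w_0(\uout)=R$.
\end{theorem}
\begin{proof}
Put $u_{2i-1}=(\ODD_{\bg^i},0)$ and $u_{2i}=(0,\ODD_{\bg^i})$, and let
\[
\lambda_{2i-1}=\lambda_{2i}=\prod_{l=1}^k 2^{|\gamma^i_l|-1}\ge4.
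\]
The $u_j$ and the vectors of the first kind together form a basis. By Lemma~\ref{lem:fourier}, $\lambda_{2i}\AND_{\bg^i}$ is a signed sum of the vectors $\ODD_{\bg}$ over the tuples $\bg$ contained componentwise in $\bg^i$. Apart from $\bg^i$ itself, each of these tuples is small or comes earlier in the list. So, modulo vectors of the first kind, the remaining members of $\calE_k$ are
\begin{equation}\label{eq:chain}
u_{j-1}+\frac1{\lambda_j}\Big(\pm u_j+\sum_{i<j}\varepsilon_{ji}u_i\Big),\qquad j=2,\dots,2T,
\end{equation}
with $\varepsilon_{ji}\in\{0,\pm1\}$.

Let $c_1=1$, and define integers $c_2,\dots,c_{2T}$ by requiring that \eqref{eq:chain} vanish when each $u_i$ is replaced by $c_i$. By induction, $u_j-c_ju_1\in\spn\calE_k$. Let $w_0(u_j)=c_j$, let $w_0$ be zero on the vectors of the first kind, and let $R=c_{2T}$. It remains to bound $|R|$.

We claim that $|c_j|\ge(\lambda_j/2)|c_{j-1}|\ge2|c_{j-1}|$. If this holds for all smaller indices, then $\sum_{i<j}|c_i|\le2|c_{j-1}|$. Therefore $|c_j|\ge(\lambda_j-2)|c_{j-1}|\ge(\lambda_j/2)|c_{j-1}|$, which proves the claim. The subsets of $[m]$ with at least three elements have average size at least $m/2$, and $\log(\lambda_1/2)\le3$. Hence
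\[
\log|R|\ge\sum_{j=2}^{2T}\log(\lambda_j/2)\ge 2T\Big(\frac{km}{2}-k-1\Big)-3 .
\]
Since $T=(K-m-\binom m2)^k$, the theorem follows.
\end{proof}

\section{Programming a Face}\label{sec:faces}

In this section we build faces with prescribed linear structure, first for $\BQP_n$ and then for $\TSP_n$.

\subsection{Rectangles}

For disjoint sets $X,Y\subseteq[N]$, the \emph{rectangle} $[X,Y]\in\R^{\binom N2}$ is the indicator vector of the pairs with one element in $X$ and the other in $Y$.

\begin{definition}[Control graph]
A control graph on $[N]$ is a $4$-partite graph $\Gamma$ with parts $A,A',B,B'$ and a set $U_s\subseteq[N]$ for each node $s$. We require $U_s\cap U_t=\emptyset$ whenever $s\in A\cup A'$ is adjacent to $t\in B\cup B'$. Each clique $\{a,a',b,b'\}$ with one node in each part \emph{generates} the rectangle $[U_a\cap U_{a'},\,U_b\cap U_{b'}]$.
\end{definition}

A single rectangle can be generated with four nodes. A disjoint union of control graphs generates the union of their families of rectangles.

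\begin{theorem}\label{thm:rect}
Let $\Gamma$ be a control graph on $[N]$ that has $n-N$ nodes and generates the family $\mathcal R$. Regard $\R^{\binom N2}$ as the coordinate subspace of the products $z_iz_j$ with $i<j\le N$. Then $\BQP_n$ has a nonempty face $F$ with
\[
\lin(F)\cap\R^{\binom N2}=\spn\mathcal R .
\]
\end{theorem}
\begin{proof}
Name the variables $z_i$ for $i\in[N]$ and $y_s$ for $s\in\Gamma$, and let $\ell_i=\sum_{s:\,i\in U_s}y_s$. The quadratic polynomial
\[
\sum_{s\ne t\text{ nonadjacent}}y_sy_t+\sum_{i=1}^N(\ell_i-2z_i)(\ell_i-2z_i-1)
\]
is nonnegative on $\{0,1\}^n$. (Each term of the second sum is a hypermetric inequality \cite{DL97}.) Its zeros are therefore the vertices of a face $F$. They are the points where $y$ is the indicator of a clique $C$, possibly empty, and $z_i=\lfloor\ell_i/2\rfloor$ for all $i$. Denote this vertex by $v(C)$.

Let $X_C=U_a\cap U_{a'}$ if $C$ contains some $a\in A$ and some $a'\in A'$, and let $X_C=\emptyset$ otherwise. Define $Y_C$ in the same way from $B$ and $B'$. By the disjointness requirement, at $v(C)$ we have $\ell_i\le2$, and $z$ is the indicator of the disjoint union $X_C\cup Y_C$.

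Fix a clique $C=\{a,a',b,b'\}$. As $D$ ranges over the subsets of $C$, each coordinate of $v(D)$ is either identically zero or a multilinear monomial in $y_a,y_{a'},y_b,y_{b'}$. The monomial contains all four variables exactly for the coordinates $z_iz_j$ with $i\in X_C$ and $j\in Y_C$. Hence
\[
\sum_{D\subseteq C}(-1)^{|D|}v(D)=[X_C,Y_C].
\]
The coefficients on the left sum to zero, so $\spn\mathcal R\subseteq\lin(F)$.

For the converse, define a linear map $\Pi$ into $\R^{\binom N2}$ as follows. Start with the coordinates $z_iz_j$, $i<j$. For each edge $st$ between $A$ and $A'$, or between $B$ and $B'$, subtract the coordinate $y_sy_t$ times the indicator vector of the pairs inside $U_s\cap U_t$. Then $\Pi v(C)=[X_C,Y_C]$, which lies in $\mathcal R$ if $|C|=4$ and is zero otherwise. So $\Pi$ maps $\lin(F)$ into $\spn\mathcal R$. As $\Pi$ is the identity on $\R^{\binom N2}$, the theorem follows.
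\end{proof}

We next show that repeating the same rectangles in many places is cheap. Suppose that $[N]$ contains disjoint copies of $\Omega$, called \emph{blocks}, each having one of $L$ colors. A \emph{location} is a tuple $(t_1,t_2,t_3,t_4)$ of blocks with four distinct colors. A \emph{pattern} is a tuple $(f_1,f_2,f_3,f_4)$ of subsets of $\Omega$. Writing $f^t$ for the copy of $f$ in block $t$, a pattern at a location gives the rectangle
\[
[\,f_1^{t_1}\cup f_2^{t_2},\ f_3^{t_3}\cup f_4^{t_4}\,].
\]

\begin{lemma}\label{lem:product}
Let $\mathcal P$ be a set of patterns in which $(f_1,f_2)$ and $(f_3,f_4)$ each take at most $J$ values, and let $\mathcal L$ be a set of locations. The rectangles given by $\mathcal P\times\mathcal L$ are exactly those generated by some control graph with at most $2L^4J+2|\mathcal L|$ nodes.
\end{lemma}
\begin{proof}
We treat each tuple of four distinct colors separately and take the disjoint union. Let $A$ be the set of values of $(f_1,f_2)$. The set $U_a$ contains the copy of $f_1$ in every block of the first color and the copy of $f_2$ in every block of the second. Define $B$ likewise from $(f_3,f_4)$ and the other two colors. Each location with these colors has a node in $A'$, with set $t_1\cup t_2$, and a node in $B'$, with set $t_3\cup t_4$.

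Join $a\in A$ to $b\in B$ if together they form a pattern of $\mathcal P$. Join $a'\in A'$ to $b'\in B'$ if they come from the same location. Make the other four pairs of parts complete. The disjointness requirement holds because the two sides use different colors. The $4$-cliques correspond to the pairs of a pattern and a location, and they generate the stated rectangles.
\end{proof}

\subsection{Matchings}

We begin by attaching a circuit to a tour.

\begin{lemma}\label{lem:circuit}
There is an absolute constant $C$ with the following property. Let $V$ be a set of at least three cities, and let $e_0$ be an edge. Take a circuit with $s$ gates and at most $s$ \emph{couplings}, each of the form $x_e=y_j$ or $x_e=1-y_j$ with $e\ne e_0$. Let $Q$ be the convex hull of the pairs $(x,y)$ satisfying the couplings, where $x$ is a tour of $V$ through $e_0$ and $y$ lists all gate values in an accepting computation. If $Q\ne\emptyset$, then
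\[
\coeff(Q)\le n^2\coeff(\TSP_n)\qquad\text{for every } n\ge|V|+Cs .
\]
\end{lemma}

The lemma is proved in Appendix~\ref{apx:circuit}. We apply it to the following graph.

\begin{construction}[\textsc{SlotGraph}$(S,r,D)$]\leavevmode
\begin{enumerate}
\item A \emph{row} is a cycle $b,c_0,c_1,\dots,c_r,b'$. A \emph{port} is a path $\pi',\pi,\pi''$. The cities $c_j$ and $\pi$ are \emph{inner}, and all other cities are \emph{outer}.
\item There are $S$ \emph{ordinary slots}, numbered $1,\dots,S$. Each consists of a city called its hub, $r$ rows and $r$ ports. For $\alpha\in[r]$, the city $\pi$ of port $\alpha$ is joined to the city $c_{\alpha-1}$ of every row in the same slot. The \emph{terminals} of the slot are the cities $c_\alpha$ with $\alpha\ge1$. They are indexed by their row and by $\alpha$, that is, by $[r]^2$.
\item There are two \emph{link slots}. Each consists of a hub and $D$ ports, and its terminals are the cities $\pi$.
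\item \emph{Cross edges} join any two terminals in different ordinary slots, and any two terminals in different link slots.
\item Any two outer cities are joined.
\end{enumerate}
\end{construction}

The vertex set $V$ has $S(r^2+6r+1)+6D+2$ cities. Two pairs of ordinary slots \emph{interleave} if they have the form $\{i_1,i_3\}$ and $\{i_2,i_4\}$ with $i_1<i_2<i_3<i_4$.

\begin{definition}[Instruction]
An instruction is a set $I$ of cross edges, no two meeting the same slot, such that any two of the pairs of ordinary slots joined by $I$ interleave. Its \emph{shape} is the set of pairs of slots that it joins. An endpoint $c_\alpha$ of an edge of $I$ \emph{activates} its own row and port $\alpha$ of its slot. An endpoint in a link slot activates its own port. All other rows and ports are inactive.
\end{definition}

Let $\varphi(t)=t(2S-t)$. For a set $I$ of cross edges, let $H(I)$ be the sum of $\varphi(|i-j|)$ over those edges of $I$ that join two ordinary slots $i$ and $j$.

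\begin{theorem}\label{thm:match}
Suppose that a circuit with $s$ gates associates an instruction $I_\theta$ with each accepted input $\theta$. Suppose that it computes, at distinct gates, the binary digits of $H(I_\theta)$ and an \emph{activity bit} for each row and port, which tells whether $I_\theta$ activates it. Let $y(\theta)$ be the vector of all gate values. Then there is a 0/1 polytope $F$ such that:
\begin{enumerate}
\item $\coeff(F)\le n^2\coeff(\TSP_n)$ for every $n\ge|V|+Cs$, provided that some input is accepted.
\item Every vertex of $F$ has the form $(x,y(\theta))$, where $\theta$ is accepted and $x$ is a tour whose cross edges are exactly $I_\theta$.
\item For every accepted $\theta$, the polytope $F$ contains $(x(I_\theta),y(\theta))$, where
\[
x(I)=x_0(\text{shape of }I)+\sum_{e\in I}\psi(e).
\]
Here $x_0$ depends only on the shape, and $\psi(e)$ is a path, depending only on $e$, whose only cross edge is $e$.
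\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:circuit}, with $e_0$ one of the edges $\pi'\pi$. Couple $x_{bb'}$ to the activity bit of its row, and $1-x_{\pi\pi''}$ to the activity bit of its port. We obtain $F$ from $Q$ by passing to a face three times, so the first item follows from Lemma~\ref{lem:facts}.

\emph{First face.} Require that only edges of the slot graph are used, that all edges $\pi'\pi$, $bc_0$ and $c_rb'$ are used, and that exactly one edge of each row is unused. These conditions define a face, since a tour cannot contain all edges of a row.

Consider a vertex $(x,y(\theta))$ of this face. In an inactive row the unused edge is $bb'$, so each inner city has both of its tour edges inside the row. The inner city of an inactive port has both of its tour edges inside the port. An ordinary slot met by $I_\theta$ has exactly one active row and one active port, say port $\alpha$. The unused edge of that row is $c_{j-1}c_j$ for some $j\in[r]$. The city $\pi$ of the port needs a second edge, which can only go to $c_{\alpha-1}$ in the active row. Hence $\alpha-1\in\{j-1,j\}$, and in particular $j\le\alpha$.

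\emph{Second face.} By the previous paragraph, the inequality
\[
\sum_{\text{rows}}\ \sum_{j=1}^r j\,(1-x_{c_{j-1}c_j})\ \le\sum_{\text{ordinary slots}}\ \sum_{\text{ports }\alpha}\alpha\,(1-x_{\pi\pi''})
\]
is valid on the first face. We require equality, which means that $j=\alpha$ in every ordinary slot met by $I_\theta$. Now both tour edges of every inner city are accounted for, except that each endpoint of $I_\theta$ needs one more edge. That edge must be a cross edge. So the cross edges of $x$ form a perfect matching $I'$ on the endpoints of $I_\theta$. If $I_\theta$ has an edge between the link slots, then $I'$ necessarily contains it.

\emph{Third face.} The function $\varphi$ is strictly increasing and strictly concave on $[0,S]$. So for slots $i_1<i_2<i_3<i_4$,
\[
\varphi(i_3-i_1)+\varphi(i_4-i_2)>\max\{\varphi(i_2-i_1)+\varphi(i_4-i_3),\ \varphi(i_4-i_1)+\varphi(i_3-i_2)\}.
\]
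Thus, among the perfect matchings of a given set of ordinary slots, a maximizer of $H$ has pairwise interleaving pairs. There is only one such matching: it joins the first half of the slots to the second half, in order. Hence $H(I')\le H(I_\theta)$, with equality only if $I'=I_\theta$. The left side is a linear function of $x$ and the right side is a linear function of $y$. Requiring equality defines the face $F$ and proves the second item.

\emph{The tours $x(I)$.} We traverse inactive ports as $\pi',\pi,\pi''$ and inactive rows as $b,c_0,\dots,c_r,b'$. Cover each slot by a path that starts at the hub and traverses its inactive ports and rows in a fixed order. If $I$ meets the slot, continue through the active port as $\pi'',\pi',\pi$. If the slot is ordinary, continue further through the active row as
\[
c_{\alpha-1},\dots,c_0,\ b,\ b',\ c_r,\dots,c_\alpha .
\]
The path of a slot met by $I$ thus ends at the endpoint of $I$ in that slot, and it depends only on that endpoint. An edge $e\in I$ joins two of these paths into a hub-to-hub path $\psi(e)$.

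The paths of the remaining slots are fixed and end at outer cities. So the pairs of ends of all our paths consist of outer cities and depend only on the shape of $I$. We join the paths into a tour by edges chosen according to the shape alone. This tour satisfies the couplings and lies in all three faces, which proves the third item.
\end{proof}

\section{Applications}

\subsection{Cut and Boolean Quadric Polytopes}

\begin{theorem}\label{thm:cut}
Both $\log\coeff(\BQP_n)$ and $\log\coeff(\CUT_n)$ are $(1/2+o(1))\,n^2\log n$.
\end{theorem}
\begin{proof}
The upper bounds follow from Lemma~\ref{lem:facts} with $s=d$. The covariance map $x_{0i}=p_{ii}$, $x_{ij}=p_{ii}+p_{jj}-2p_{ij}$ is injective and sends $\BQP_n$ onto $\CUT_{n+1}$ \cite{DeS90}. So $\coeff(\BQP_n)\le n\coeff(\CUT_{n+1})$ for $n\ge2$, and it suffices to prove the lower bound for $\BQP_n$. Set
\[
m=\lfloor\log(n/\log n)\rfloor,\qquad L=\lfloor m^{1/5}\rfloor,\qquad q=\Big\lfloor(1-m^{-1/10})\frac n{2K}\Big\rfloor=\Theta(\log n),
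\]
and take $R$ and $w_0$ from Theorem~\ref{thm:unit} with $k=2$.

\emph{Locations.} Take $2q$ blocks $(i,h)$ with $i\in[q]$ and $h\in\{0,1\}$. Give $(i,h)$ the color $(i\bmod L,\,h)$, so that there are $2L$ colors. Call a pair of points \emph{internal} if one lies in $(i,0)$ and the other in $(i,1)$ for some $i$. For all $i<j$ with $i\not\equiv j\pmod L$ and all $h\in\{0,1\}$, take the location
\[
t_1=(i,0),\qquad t_2=(j,1-h),\qquad t_3=(j,h),\qquad t_4=(i,1).
\]
There are $\Lambda=(1-o(1))q^2$ locations, which we number $1,\dots,\Lambda$. For each location, identify the pairs in $t_1\times t_3$ and in $t_2\times t_4$ with the coordinates of a unit $\R^{\Omega^2}\oplus\R^{\Omega^2}$. Different locations receive disjoint sets of coordinates, and none of these is internal. The pairs in $t_1\times t_4$ and in $t_2\times t_3$ are internal.

\emph{Patterns.} Definition~\ref{def:unit} presents every member of $\calE_2$ in the form $(f_1\otimes f_3,\ f_2\otimes f_4)$, where we write a zero component as $\emptyset\otimes\emptyset$. Let $\mathcal P$ consist of these patterns $(f_1,f_2,f_3,f_4)$, together with all patterns $(\{p\},\emptyset,\emptyset,\{p'\})$ and $(\emptyset,\{p\},\{p'\},\emptyset)$ for $p,p'\in\Omega$. At each location, the singleton patterns give the standard basis vectors of its internal pairs. Modulo those, the other patterns give exactly the copy of $\calE_2$ on its unit.

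Each component of $\bg^{i-1}$ is either the corresponding component of $\bg^i$ or its cyclic predecessor among the sets of size at least three. Hence $(f_1,f_2)$ and $(f_3,f_4)$ each take $O(K)$ values. By Lemma~\ref{lem:product}, all these rectangles are generated by a control graph with $O(L^4K+q^2)$ nodes.

\emph{Links.} For $1\le\beta<\Lambda$, the output vector of unit $\beta$ is a rectangle $[X,Y]$ and the input vector of unit $\beta+1$ is a rectangle $[X',Y']$, with all four sides nonempty. Add two new points $a,b$ to the ground set, and consider the sequence
\begin{equation}\label{eq:link}
[X,Y],\quad [X,\{a\}],\quad [\{b\},\{a\}],\quad [\{b\},Y'],\quad [X',Y'].
\end{equation}
The sum of two consecutive terms is again a rectangle. We add these four sums to our family, at a cost of $16$ nodes. Modulo them, the first and last terms of \eqref{eq:link} are equal.

Let $\mathcal R$ be the resulting family. The total number of points and control nodes is
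\[
2qK+O(L^4K+q^2)\le(1-m^{-1/10})n+O(nm^{-1/5})\le n
\]
for large $n$. We pad the ground set with unused points to make the total exactly $n$.

\emph{Certificate.} Let $g$ be the input vector of unit $1$ and $g'$ the output vector of unit $\Lambda$. By Theorem~\ref{thm:unit} and the links, $g'-R^\Lambda g\in\spn\mathcal R$.

To see that $g\notin\spn\mathcal R$, define a functional $w$ that equals $R^{\beta-1}w_0$ on unit $\beta$ and is zero on internal pairs. The three middle terms of \eqref{eq:link} have nonempty, disjoint supports that are used nowhere else. So we may choose $w$ to take the values $-R^\beta,R^\beta,-R^\beta$ on them. Then $w$ vanishes on $\mathcal R$ and $w(g)=1$.

By Theorem~\ref{thm:rect} and Lemmas~\ref{lem:facts} and~\ref{lem:cert}, $\coeff(\BQP_n)\ge|R|^\Lambda/n^2$. Finally,
\[
\Lambda\log|R|\ge(1-o(1))\,q^2\cdot2mK^2=(1/2-o(1))\,n^2\log n. \qedhere
\]
\end{proof}

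\subsection{Linear Ordering Polytope}

\begin{theorem}\label{thm:lop}
$(1/8-o(1))\,n^2\log n\le\log\coeff(\LOP_n)\le(1/2+o(1))\,n^2\log n$.
\end{theorem}
\begin{proof}
The upper bound is Lemma~\ref{lem:facts}. Maksimenko \cite[Theorem~1 and its proof]{Mak17} showed that the injective linear map given by $y_{2i-1,2i}=p_{ii}$ and, for $i<j$, by
\[
y_{2i,2j-1}=0,\qquad y_{2i,2j}=p_{jj}-p_{ij},\qquad y_{2i-1,2j-1}=p_{ii}-p_{ij},\qquad y_{2i-1,2j}=p_{ii}+p_{jj}-p_{ij}
\]
sends $\BQP_t$ onto a face of $\LOP_{2t}$. Placing one more element last makes $\LOP_{2t}$ a face of $\LOP_{2t+1}$. Hence $\coeff(\BQP_{\lfloor n/2\rfloor})\le n\coeff(\LOP_n)$ for $n\ge4$, and Theorem~\ref{thm:cut} gives the lower bound.
\end{proof}

\subsection{Traveling Salesman Polytope}

\begin{theorem}\label{thm:tsp}
$\log\coeff(\TSP_n)=(1/4+o(1))\,n^2\log n$.
\end{theorem}
\begin{proof}
Two tours differ in at most $2n$ edges, so the upper bound follows from Lemma~\ref{lem:facts}. For the lower bound, let $\kappa$ be an absolute constant fixed below. Choose a prime $r$ between $\log^{\kappa+1}n$ and $2\log^{\kappa+1}n$, and set
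\[
S=\big\lfloor(1-(\log n)^{-1/2})\,n/r^2\big\rfloor,\qquad m=\lfloor\log(S/\log n)\rfloor .
\]
Then $K=\Theta(S/\log n)$ and $m=(1-o(1))\log n$. Take $R$ and $w_0$ from Theorem~\ref{thm:unit} with $k=1$.

\emph{Windows and placements.} A \emph{window} is a pair of integers $\omega=(\sigma,u)$ such that $\sigma\ge2K$, $r\nmid\sigma$, $u$ is a nonnegative multiple of $2K$, and $u+2K+\sigma\le S$. It consists of the $2K$ pairs of ordinary slots
\[
\{u+j,\ u+j+\sigma\},\qquad j\in[2K],
\]
which we identify, in order, with the coordinates of $\R^\Omega\oplus\R^\Omega$. Any two pairs of a window interleave, and different windows have no pair in common. The number of windows is
\[
\sum_{2K\le\sigma\le S,\ r\nmid\sigma}\Big\lfloor\frac{S-\sigma}{2K}\Big\rfloor=(1-o(1))\frac{S^2}{4K}.
\]

Identify the terminals of each ordinary slot with $\mathbb F_r^2$. A \emph{placement} $\ell=(\xi,\eta)\in\mathbb F_r^2\times\mathbb F_r^2$ selects the terminal $\xi+i\eta$ in slot $i$. It thereby selects a cross edge for each pair of a window. Since $r\nmid\sigma$, different placements select different cross edges for the same pair.

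Each window $\omega$ and each placement $\ell\ne0$ therefore give a unit of $2K$ cross edges. These units are disjoint from one another and from the edges that the placement $0$ selects. Number them lexicographically in $(\sigma,u,\ell)$ as $1,\dots,\Lambda$, where
\[
\Lambda=(1-o(1))\frac{S^2r^4}{4K}=(1-o(1))\frac{n^2}{4K}.
\]
Take $D=\lceil\sqrt{\Lambda+2}\,\rceil=n^{1/2+o(1)}$, and let $h_0,h_1,\dots,h_{\Lambda+1}$ be the lexicographically first cross edges between the link slots.

\emph{Equations.} Unit $\beta$ has one \emph{equation} for each \emph{type} $\tau\in\calE_1\cup\{\mathrm{in},\mathrm{out}\}$. For $\tau\in\calE_1$ it is the copy of $\tau$ on the unit. For the other two types it is
\[
\uin+h_\beta\qquad\text{or}\qquad\uout+h_{\beta+1},
\]
respectively, with $\uin$ and $\uout$ taken on the unit. Every equation is an instruction, and its shape depends only on $(\omega,\tau)$. Modulo the equations, $h_{\beta+1}\equiv-\uout\equiv-R\uin\equiv Rh_\beta$. So
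\begin{equation}\label{eq:span}
h_{\Lambda+1}-R^\Lambda h_1\ \text{ lies in the span of the equations.}
\end{equation}
For an edge $e$ of a unit, let $e^0$ be the edge that the placement $0$ selects between the same two slots. For $e=h_\beta$, let $e^0=h_0$.

\emph{The circuit.} The input is $\theta=(\omega,\tau,\ell,\varepsilon)$, consisting of a window, a type, a placement and a bit. We encode $\tau$ by its kind and, if it has one, its defining set in $\Omega$, so $\theta$ has $O(\log n)$ bits. All well-formed inputs are accepted. The instruction $I_\theta$ is defined as follows.
\begin{itemize}
\item If $\varepsilon=0$, it is empty.
\item If $\varepsilon=1$ and $\ell\ne0$, it is the equation of type $\tau$ of the unit $(\omega,\ell)$.
\item If $\varepsilon=1$ and $\ell=0$, it is obtained from any such equation by replacing each edge $e$ by $e^0$.
\end{itemize}
We build the circuit in three parts.
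\begin{enumerate}
\item The first part reads only $(\omega,\tau,\ell)$. It checks well-formedness. It computes the indicator bits of the row and port that $\ell$ selects in every ordinary slot. If $\tau\in\{\mathrm{in},\mathrm{out}\}$, it also computes the indicator bits of the two ports of the relevant edge $h_\beta$.
\item The second part reads only $(\omega,\tau,\varepsilon)$, which determines the shape of $I_\theta$. It computes $H(I_\theta)$ and, for each slot, whether $I_\theta$ meets it.
\item The third part consists of the activity bits. Each is the AND of one bit from the first part and one bit from the second.
\end{enumerate}
The number of the unit $(\omega,\ell)$ and the number $H(I_\theta)$ are sums of $O(S)$ terms, each computable in time polynomial in $\log n$. Given these, each of the $O(Sr+D)$ required bits is computable in time polynomial in $\log n$. So the circuit has $s=O((Sr+D)\log^{\kappa}n)$ gates for an absolute constant $\kappa$. This constant does not depend on $r$, since all integers involved have $O(\log n)$ bits, and it is the $\kappa$ used above. It follows that $s=O(n/\log n)$, and
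\[
|V|+Cs\le Sr^2+O(n/\log n)\le n
\]
for large $n$. Let $F$ be the polytope given by Theorem~\ref{thm:match}.

\emph{Certificate.} Let $a(e)$ be the indicator vector, among all gates, of the activity bits switched on by the endpoints of $e$. Define a linear map $\Psi$ on the span of the edges occurring in equations by
\[
\Psi(e)=\big(\psi(e)-\psi(e^0),\ a(e)-a(e^0)\big).
\]
Fix $\omega$ and $\tau$, and write $v(\ell,\varepsilon)=(x(I_\theta),y(\theta))\in F$. Let $\ell\ne0$, and let $I$ be the equation of type $\tau$ of the unit $(\omega,\ell)$. We claim that
\begin{equation}\label{eq:double}
v(\ell,1)-v(\ell,0)-v(0,1)+v(0,0)=\Psi(I).
\end{equation}
An input gate, or a gate in one of the first two parts, is independent of $\varepsilon$ or independent of $\ell$. It therefore cancels on the left side. The tour and the activity bits depend only on the instruction, so they agree in $v(\ell,0)$ and $v(0,0)$. The instructions of $v(\ell,1)$ and $v(0,1)$ have the same shape, so the terms $x_0$ cancel as well. What remains is $\sum_{e\in I}\Psi(e)$, which proves \eqref{eq:double}.

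Let $g=\Psi(h_1)$ and $g'=\Psi(h_{\Lambda+1})$. These are integer vectors of $\ell_1$ norm $O(n)$. By \eqref{eq:span} and \eqref{eq:double}, $g'-R^\Lambda g\in\lin(F)$.

Now define a functional $w$ that equals $-R^{\beta-1}w_0$ on unit $\beta$, takes the value $R^{\beta-1}$ on $h_\beta$ for $\beta\ge1$, and is zero on all other coordinates. It vanishes on every equation and on every edge $e^0$, and hence on every instruction $I_\theta$. By the second item of Theorem~\ref{thm:match}, it vanishes on $F$. The only cross edge of $\psi(e)$ is $e$, so $w(g)=w(h_1)-w(h_0)=1$. Therefore $g\notin\lin(F)$.

By Lemma~\ref{lem:cert} and the first item of Theorem~\ref{thm:match},
\[
\log\coeff(\TSP_n)\ge\Lambda\log|R|-O(\log n)\ge(1-o(1))\frac{n^2}{4K}\cdot mK=(1/4-o(1))\,n^2\log n. \qedhere
\]
\end{proof}

\appendix
\section{Missing Proof from Section~\ref{sec:faces}}\label{apx:circuit}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
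Write $\bar y=1-y$. We first express all conditions as \emph{clauses}, each saying that exactly one of at most four literals equals $1$. A NOT gate, the acceptance condition and a coupling are one clause each. We write couplings so that a tour edge occurs only through the literal $\bar x_e$. A gate $y_3=y_1\wedge y_2$ is expressed, with three new Boolean variables, by
\[
\bar y_1+y_3+t=1,\qquad \bar y_2+y_3+t'=1,\qquad y_3+t+t'+t''=1 .
\]
These clauses are satisfiable exactly when $y_3=y_1y_2$. They force $t=y_1-y_3$, $t'=y_2-y_3$ and $t''=1-y_1-y_2+y_3$, so the new variables are affine functions of the gate values.

Starting from the complete graph on $V$, replace $e_0$ by a path, and replace some edges of the path by bundles of parallel edges. Use a bundle of two edges for each variable other than the $x_e$, representing its two literals. Use a bundle for each clause, with one edge per literal. Keep at least one single edge, which represents $e_0$. The tours that use every single edge of the path and one edge of every bundle form a face of the tour polytope of this multigraph.

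Every literal in a clause equals $1-x_e$ for some edge $e$. So it remains to impose $O(s)$ conditions of the form $x_e+x_f=1$, one for each edge $f$ of a clause bundle. We also impose this condition, redundantly, on the two edges of each variable bundle.

We impose the conditions one at a time, using a small version of the exclusive-or gadget of \cite{GJT76}. Let $e=uv$ and $f=u'v'$. Delete these edges, add a $4$-cycle $a,b,c,d$ on new cities, and add the edges $ub$, $cv$, $u'a$ and $dv'$. Pass to the face given by
\[
x_{ab}=x_{cd}=1,\qquad x_{ab}+x_{bc}+x_{cd}+x_{da}=3 .
\]
A tour in this face contains either the path $u,b,a,d,c,v$ or the path $u',a,b,c,d,v'$. So these tours are in bijection with the old tours that satisfy $x_e+x_f=1$, through the affine substitution
\[
x_{ub}=x_{cv}=x_{da}=x_e,\qquad x_{u'a}=x_{dv'}=x_{bc}=x_f .
\]
An inequality valid for the old tours stays valid on this face under the substitution. Hence the conditions imposed earlier still cut out a face. In later conditions we use $ub$ in place of $e$ and $u'a$ in place of $f$.

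At the end every parallel edge has been replaced, so the graph is simple. It has at most $|V|+Cs$ cities. Lengthening the path that replaced $e_0$ makes the number of cities exactly $n$. The tour polytope of this graph is a face of $\TSP_n$, so we have an affine map $\Phi$ that sends $Q$ onto a face of $\TSP_n$. Every coordinate of $(x,y)$ occurs as a coordinate of $\Phi(x,y)$, so $\Phi$ is injective. Its linear part has entries in $\{0,\pm1\}$ and fewer than $n^2$ rows. The third item of Lemma~\ref{lem:facts} completes the proof.
\end{proof}

\end{document}
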